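# A short proof of local well-posedness for quasilinear Maxwell equations with a perfectly conducting boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Spitz's theorem on quasilinear Maxwell equations with a perfectly conducting boundary: existence and uniqueness in $H^m$ for every $m\ge3$, the Lipschitz blow-up criterion, and continuous dependence. Unbounded domains, fully coupled material laws and inhomogeneous boundary data are included, at the original regularity. All assertions are derived from one linear estimate whose constant involves only the Lipschitz norm of the coefficient.

## 1. Introduction

### The theorem

Fix an integer $m\ge3$. Let $G\subset\mathbb R^3$ be a half-space or a domain with compact $C^{m+2}$ boundary. Write $\Gamma=\partial G$, and let $\nu$ be the outer unit normal. For $u=(E,H)$ put
$$Au=(-\operatorname{curl}H,\operatorname{curl}E)=\sum_{j=1}^3A_j\partial_ju,\qquad Bu=E\times\nu|_\Gamma .$$
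The matrices $A_j$ are constant and symmetric. We study
$$\chi(u)\partial_tu+Au+\sigma(u)u=f,\qquad Bu=g,\qquad u(0)=u_0. \tag{1}$$
Here $\mathcal U\subset\mathbb R^6$ is open and $\chi,\sigma\in C^m(G\times\mathcal U;\mathbb R^{6\times6})$. Their derivatives of order $\le m$ are bounded on $G\times K$ for each compact $K\subset\mathcal U$, and $\chi=\chi^T\ge\eta>0$. We suppress the argument $x$.

The symbols $\partial$ and $\partial^\alpha$ denote space-time derivatives, with $\partial_0=\partial_t$, whereas $\nabla$ is spatial. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(G)$. Set $Q_t=(0,t)\times G$, $Q=Q_T$, and
$$|u(t)|_k^2=\sum_{|\alpha|\le k}\|\partial^\alpha u(t)\|^2,\qquad X^k=\bigcap_{j=0}^kC^j([0,T];H^{k-j}(G)),\qquad \|u\|_{X^k}=\sup_t|u(t)|_k,$$
$$\mathcal E^k(J)=\bigcap_{j=0}^kH^j(J;H^{k+1/2-j}(\Gamma)).$$

*Data* are triples $(f,g,u_0)$ such that:

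- $f\in H^m(J\times G)$ and $g\in\mathcal E^m(J)$ for all bounded intervals $J$, and $g$ is tangential, as $Bu=g$ requires;
- $u_0\in H^m(G)$, and the closure of its range lies in $\mathcal U$.

Data given only on a subinterval can be extended by higher-order reflection in $t$.

Formally differentiating $\partial_tu=\chi(u)^{-1}(f-Au-\sigma(u)u)$ determines the values $u_j$ of $\partial_t^ju(0)$ for $j\le m$. The data are *compatible* if $Bu_j=\partial_t^jg(0)$ for $j<m$. A *solution* on an interval $I$ belongs to $\bigcap_{j\le m}C^j(I;H^{m-j}(G))$, and the closure of the range of each $u(t)$ lies in $\mathcal U$.

**Theorem** (Spitz [S1, Theorem 5.3]). *Let the data be compatible.*

**(a)** *Problem (1) has a unique maximal solution $u$, defined on an open interval $(T_-,T_+)\ni0$. This interval does not change if $m$ is replaced by any $k\in\{3,\dots,m\}$.*

**(b)** *If $T_+<\infty$, then $u|_{[0,T_+)}$ leaves every compact subset of $\mathcal U$, or $\limsup_{t\uparrow T_+}\|\nabla u(t)\|_{L^\infty}=\infty$.*

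**(c)** *Let $0<T<T_+$. For all compatible data in some ball around $(f,g,u_0)$ in $H^m(Q)\times\mathcal E^m(0,T)\times H^m(G)$, the solution exists beyond $T$ and depends continuously on the data in $X^m$. Any two such solutions satisfy*
$$\begin{aligned}\|u^1-u^2\|_{X^{m-1}}\le C\big(&\|u_0^1-u_0^2\|_{H^{m-1}}+|(f^1-f^2)(0)|_{m-2}\\&+\|f^1-f^2\|_{H^{m-1}(Q)}+\|g^1-g^2\|_{\mathcal E^{m-1}(0,T)}\big).\end{aligned} \tag{2}$$

*The analogous statements hold for $T_-$.*

The constant in (2) depends on $G,m,\chi,\sigma$, on upper bounds for $T$ and $\|u\|_{X^m}$, and on a compact subset of $\mathcal U$ containing the range of $u|_{[0,T]}$.

### Earlier work

On $\mathbb R^3$, local well-posedness is due to Kato [K]. On domains the boundary is characteristic, and the general theory of Guès [G] needs more regularity and loses normal derivatives.

To my knowledge, the only proof of the full theorem is Spitz's. It occupies [S1], the linear companion paper [S2] and parts of the thesis [S3], and it takes Eller's $L^2$ theory [E] as an input. Schnaubelt's notes [Sc] give an exposition centred on the half-space and $m=3$. The papers [SS1, SS2] adapt the method to absorbing boundaries and interfaces.

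That proof transforms the system to a variable-coefficient normal form on the half-space. It obtains linear regularity from three intertwined regularisations and an approximation of coefficients and data that preserves compatibility. It then reworks the tangential and normal estimates for (b), and again for (c).

### What is new

The contribution is the proof, which has three simplifying features.

1. **One estimate serves throughout.** Proposition 7 bounds $|u(t)|_k$ in terms of the functions $(a\partial_t+A)\partial^\alpha u$ and uses only the Lipschitz norm of $a$. Existence, blow-up and continuity all use it unchanged.
2. **Linear regularity needs no smoothing of coefficients or compatible data.** We use three global vector fields that are tangent to $\Gamma$ and span $\mathbb R^3$ in the interior. Normal regularity then reduces to linear algebra and an ordinary differential equation in $t$.
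3. **Continuous dependence follows by mollifying the limit solution in time.** No auxiliary boundary value problems are solved.

We also prove the required case of Eller's theorem, in Section 3. This is the only step that uses boundary charts. No result of [S1–S3] or [E] is assumed. As by-products, the hypothesis in [S1] that $\chi,\sigma$ have limits at infinity disappears, and (2) has weaker norms on its right side than the estimate there.

Several ideas are borrowed. Recovering the two missing normal derivatives from the divergence of the equation is the key idea of [S2]. Tangential vector fields are standard for characteristic problems [R], and pull-backs are standard in Maxwell regularity theory [KP]. Solving the time-differentiated problem and integrating is classical (compare [RM, S2]). So are contraction in a low norm and the use of Moser estimates for continuation [M].

## 2. Preliminaries

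### Standard facts

Besides the usual Sobolev embedding, trace and extension theorems, we use the following.

**(F1)** [DL, Chapter IX]. Let $\mathcal D=H(\operatorname{curl})^2$. The trace $B:\mathcal D\to H^{-1/2}(\Gamma)$ is bounded. Its kernel is $\mathcal D_0=H_0(\operatorname{curl})\times H(\operatorname{curl})$, where $H_0(\operatorname{curl})$ is the closure of the compactly supported fields. The operator $A$ with domain $\mathcal D_0$ is skew-adjoint. In particular, the boundary form
$$\mathfrak b(w,z)=\langle Aw,z\rangle+\langle w,Az\rangle$$
vanishes on $\mathcal D_0\times\mathcal D_0$.

**(F2)** Gagliardo–Nirenberg–Moser inequalities [N, M]. We have $\|h\|_{L^\infty(G)}^2\le C\|h\|_{H^1(G)}\|h\|_{H^2(G)}$. If $l\ge1$ and $\sum|\beta_i|\le k$, then
$$\|\partial^{\beta_1}U\cdots\partial^{\beta_l}U\|_{L^2(Q_t)}\le C\|U\|_{L^\infty(Q_t)}^{l-1}\|U\|_{H^k(Q_t)}.$$
By rescaling time, $C$ is uniform for $t$ in compact subsets of $(0,\infty)$.

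**(F3)** Friedrichs' lemma [F]. Let $J_\varepsilon h(t)=\int\rho(s)h(t+\varepsilon s)\,ds$, where $\rho\in C_c^\infty(0,1)$ and $\int\rho=1$. If $T'>T$, $a\in W^{1,\infty}(Q_{T'})$ and $h\in L^2(Q_{T'})$, then $a\partial_tJ_\varepsilon h-J_\varepsilon(a\partial_th)\to0$ in $L^2(Q_T)$. Here and below, $a\partial_ih=\partial_i(ah)-(\partial_ia)h$ for $h\in L^2_{\rm loc}$.

**(F4)** The Calderón–Coifman–Meyer commutator estimate [CM]. If $|\partial^\beta p(\zeta)|\le C_\beta\langle\zeta\rangle^{1-|\beta|}$ on $\mathbb R^d$ for all $\beta$, then $\|[p(D),b]\|_{L^2\to L^2}\le C\|b\|_{W^{1,\infty}}$. Here $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$. We need this only when $g\ne0$.

**(F5)** Pull-back commutes with the exterior derivative. Explicitly, for an orientation-preserving $C^2$ diffeomorphism $\Phi$, put
$$PE=(D\Phi)^T(E\circ\Phi),\qquad P'E=\det(D\Phi)\,(D\Phi)^{-1}(E\circ\Phi),$$
and let $P,P'$ act on both $E$ and $H$. Then $AP=P'A$.

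### Reductions

The substitution $(E,H)(t)\mapsto(E,-H)(-t)$ preserves the class of problems. We therefore work forward in time.

We may assume that **$\mathcal U=\mathbb R^6$ and $\chi,\sigma$ have bounded derivatives of order $\le m$**. Given a compact $K\subset\mathcal U$, choose $\zeta\in C_c^\infty(\mathcal U;[0,1])$ equal to $1$ near $K$. Replace $\chi,\sigma$ by $\zeta\chi+(1-\zeta)\eta I$ and $\zeta\sigma$. The two problems have the same solutions with values near $K$. Since $X^m\subset C([0,T];L^\infty)$, each assertion transfers back. Take for $K$ the closure of the range of $u_0$ for local existence, of two given solutions on a compact interval for uniqueness, of $u|_{[0,T_+)}$ for (b), and of $u|_{[0,T]}$ for (c).

Extend $\nu$ to a field in $C_b^{m+1}(\overline G)$ with
$$|\nu|<1\quad\text{in }G.$$
For example, take $-\zeta(d)\nabla d$, where $d=\operatorname{dist}(\cdot,\Gamma)$ and $\zeta$ is a cutoff with small support, $\zeta(0)=1$, and $0\le\zeta<1$ elsewhere.

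We represent $g$ by a function on $Q$. Let $Y^k=\{w:w,\nabla w\in H^k(Q)\}$, with its natural norm. Let $\mathcal R$ be a right inverse of the trace that is bounded from $H^{j+1/2}(\Gamma)$ to $H^{j+1}(G)$ for $0\le j\le m$. Then $w=(\nu\times\mathcal Rg,0)$ depends linearly on $g$, and
$$Bw=g,\qquad \|w\|_{Y^k}\le C\|g\|_{\mathcal E^k(0,T)}\quad(0\le k\le m).$$

### Products and initial values

Call $\theta(x,y)$ *$j$-regular* if its derivatives of order $\le j$ are continuous, and bounded when $y$ is bounded.

**Lemma 1.** *Let $0\le k\le s=m-1$, and let $\theta$ be $s$-regular. Suppose $U\in H^s(Q)$ and $|U(t)|_s$ is essentially bounded. Then multiplication by $\theta(U)$ preserves $H^k(Q)$, and at almost every time*
$$|\theta(U)h|_k\le C(|U|_s)\,|h|_k. \tag{3}$$
*If $U\in X^s$, it also preserves $X^k$, and there (3) holds at every time. If $\theta$ is $m$-regular and $U,\tilde U\in X^s$, then*
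$$|\theta(U)-\theta(\tilde U)|_k\le C(|U|_s,|\tilde U|_s)\,|U-\tilde U|_k. \tag{4}$$

*Proof.* On $G$ we have $H^2\cdot L^2\subset L^2$ and $H^1\cdot H^1\subset L^2$. Since $s\ge2$, Leibniz' rule gives $H^{s-i}\cdot H^j\subset H^{j-i}$ for $0\le i\le j\le s$. By iteration,
$$\|\partial^{\beta_1}U_1\cdots\partial^{\beta_l}U_l\,\partial^\gamma h\|\le C|U_1|_s\cdots|U_l|_s|h|_k\qquad\text{if }\textstyle\sum|\beta_i|+|\gamma|\le k. \tag{5}$$
By the chain rule, the derivatives of $\theta(U)h$ of order $\le k$ are sums of such products times $0$-regular functions of $U$. This proves (3). Continuity in time follows by dominated convergence. For (4), apply (3) to the factor $\int_0^1\partial_y\theta(\tilde U+\lambda(U-\tilde U))\,d\lambda$. ∎

**Lemma 2.** *If $\|u_0\|_{H^m}+|f(0)|_{m-1}\le r$, there is $v_*\in X^m$ with $\partial_t^jv_*(0)=u_j$ for $j\le m$ and $\|v_*\|_{X^m}\le C(r)$. For two such data and $1\le k\le m$,*
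$$\sum_{j\le k}\|u_j-\tilde u_j\|_{H^{k-j}}\le C(r)\big(\|u_0-\tilde u_0\|_{H^k}+|(f-\tilde f)(0)|_{k-1}\big). \tag{6}$$

*Proof.* Any functions $h_j\in H^{m-j}(G)$, $0\le j\le m$, are the initial time derivatives of an element of $X^m$, with a corresponding bound. Indeed, extend them to $\mathbb R^3$ and take $\sum_j\frac{t^j}{j!}\varphi(t\langle D\rangle)h_j$, where $\varphi\in C_c^\infty(\mathbb R)$ equals $1$ near $0$.

Inductively, let $v$ be this function for $(u_0,\dots,u_j,0,\dots,0)$. Then
$$u_{j+1}=\partial_t^j\big[\chi(v)^{-1}(f-Av-\sigma(v)v)\big](0).$$
The bracket is an $m$-regular function of $(v,\nabla v,f)\in X^{m-1}$ that vanishes at zero. Thus (4) at $t=0$ gives both the bound for $u_{j+1}$ in $H^{m-j-1}$ and (6), by induction on $j$. ∎

## 3. The linear problem in $L^2$

Let $a\in W^{1,\infty}(Q)$ be a symmetric matrix function with $a\ge\eta$, and put $L=a\partial_t+A$. Extend $a$ constantly in time for $t\le0$ and $t\ge T$. **In Sections 3 and 4, constants depend only on $G,m,\eta$ and upper bounds for $T$ and $\|a\|_{W^{1,\infty}}$.**

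Consider
$$Lu=f,\qquad Bu=Bw,\qquad u(0)=u_0, \tag{7}$$
with $u\in X^0$, $f\in L^2(Q)$ and $w\in Y^0$. The equation is meant in distributions. It implies $u_\varphi:=\int\varphi u\,dt\in\mathcal D$ for $\varphi\in C_c^\infty(0,T)$. The boundary condition means that $(u-w)_\varphi\in\mathcal D_0$ for all such $\varphi$. For $u\in L^2(0,T;\mathcal D)$ this is its usual meaning.

**Lemma 3** (boundary term). *If $z\in H^1(\mathbb R;L^2)\cap L^2(\mathbb R;\mathcal D)$ and $w\in L^2(\mathbb R;H^1)$, then*
$$\Big|\int\mathfrak b(w,z)\,dt\Big|\le C\|w\|_{L^2(\mathbb R;H^1)}\big(\|z\|_{L^2(\mathbb R\times G)}+\|Lz\|_{L^2(\mathbb R\times G)}\big).$$

*Proof.* Commutators of $L$ with spatial cutoffs are bounded, and pieces of $z$ supported away from $\Gamma$ contribute nothing. So we may assume that $z,w$ are supported where, after a rotation, $G=\{x_3>\gamma(x_1,x_2)\}$.

Apply (F5) with $\Phi(x)=x+\gamma(x_1,x_2)e_3$. This preserves $A$ and $\mathfrak b$. It replaces $a$ by $P'aP^{-1}$, which is again a positive symmetric Lipschitz matrix. Extend this matrix by patching it with $I$, and decrease $\eta$ if necessary.

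We may thus assume $G=\mathbb R^3_+$ and, by density, $z\in C_c^\infty(\mathbb R\times\overline G)$. Take the Fourier transform $(t,x_1,x_2)\to(\tau,\xi)$. Since $\mathfrak b(w,z)=-\int_\Gamma w\cdot A_3z$, it suffices to prove
$$\iint\langle\xi\rangle^{-1}|A_3\hat z(\tau,\xi,0)|^2\,d\tau\,d\xi\le C\big(\|z\|_{L^2}+\|Lz\|_{L^2}\big)^2. \tag{8}$$

*The region $|\tau|\le4\langle\xi\rangle/\eta$.* We have
$$A_3\partial_3z=(Lz+a_tz)-\partial_t(az)-A_1\partial_1z-A_2\partial_2z.$$
Hence, in this region,
$$|A_3\hat z(\tau,\xi,0)|^2\le2\int_0^\infty|A_3\partial_3\hat z||\hat z|\,dx_3\le C\langle\xi\rangle\int_0^\infty\big(|\widehat{Lz+a_tz}|+|\widehat{az}|+|\hat z|\big)|\hat z|\,dx_3.$$
Divide by $\langle\xi\rangle$, integrate, and use Plancherel's theorem.

*The region $|\tau|\ge4\langle\xi\rangle/\eta$.* Let $\psi=\psi_0(\eta\tau/\langle\xi\rangle)$, where $\psi_0$ is smooth and even, vanishes on $[-2,2]$, and equals $1$ outside $[-4,4]$. This is a symbol of order zero. Put $v=\psi(D)z$. Since
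$$[\psi(D),a]\partial_t=[\psi(D)\partial_t,a]-\psi(D)a_t,$$
(F4), applied for each $x_3$, gives $\|Lv\|_{L^2}\le C(\|z\|_{L^2}+\|Lz\|_{L^2})$.

Let $S$ be the Fourier multiplier with symbol $(\xi_1A_1+\xi_2A_2)/\tau$ on $\operatorname{supp}\psi$, and zero elsewhere. It is self-adjoint on $L^2(\mathbb R^3_{t,x_1,x_2})$ and has norm at most $\eta/2$. Therefore $M(x_3)=a(\cdot,x_3)+S$ is bounded, self-adjoint, at least $\eta/2$, and Lipschitz in $x_3$. Moreover,
$$Lv=M\partial_tv+A_3\partial_3v.$$
Set $y=A_3v$, and write $(\cdot,\cdot)$ for the scalar product of this $L^2$ space. Then $(\partial_tv,y)=0$, so
$$\frac d{dx_3}(M^{-1}y,y)=2(M^{-1}Lv,y)+O\big((y,y)\big).$$
Integration in $x_3$ gives $(y,y)|_{x_3=0}\le C(\|v\|_{L^2}+\|Lv\|_{L^2})^2$. Since $\psi=1$ in the region considered, this completes (8). ∎

**Proposition 4.** *For $(f,w,u_0)\in L^2(Q)\times Y^0\times L^2(G)$, problem (7) has a unique solution $u\in X^0$, and*
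$$\|u(t)\|^2\le C\big(\|u_0\|^2+\|w\|_{Y^0}^2+\|f\|_{L^2(Q_t)}^2\big).$$

*Proof. Step 1: strong solutions.* Let $I$ be a bounded interval, $t_1\in\overline I$, $z_1\in\mathcal D_0$ and $F\in H^1(I;L^2)$. We solve $Lz=F$, $z(t_1)=z_1$ in
$$\mathcal S(I)=H^1(I;L^2)\cap L^2(I;\mathcal D_0).$$
The operators $A_\varepsilon=A(1-\varepsilon A^2)^{-1}$ are bounded and skew-adjoint. For $h\in\mathcal D_0$ they satisfy $\|A_\varepsilon h\|\le\|Ah\|$ and $A_\varepsilon h\to Ah$. Solve the ordinary differential equation $a\partial_tz_\varepsilon+A_\varepsilon z_\varepsilon=F$ with $z_\varepsilon(t_1)=z_1$. Then $y=\partial_tz_\varepsilon$ is bounded at $t_1$, uniformly in $\varepsilon$, and
$$\tfrac d{dt}\langle ay,y\rangle=2\langle F_t,y\rangle-\langle a_ty,y\rangle.$$
By Gronwall's lemma, $z_\varepsilon$ is bounded in $H^1(I;L^2)$. A weak limit $z$ satisfies $\langle a\partial_tz-F,h\rangle=\langle z,Ah\rangle$ for all $h\in\mathcal D_0$. Skew-adjointness gives $z\in\mathcal S(I)$ and $Lz=F$. If $F=0$, then $\frac d{dt}\langle az,z\rangle=\langle a_tz,z\rangle$, so $\sup_I\|z\|\le C\|z_1\|$.

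*Step 2: the estimate.* Let $u$ solve (7). For $z\in\mathcal S(0,T)$ we have
$$\langle au,z\rangle\Big|_0^t=\int_0^t\big(\langle f+a_tu,z\rangle+\langle u,Lz\rangle-\mathfrak b(w,z)\big).$$
For constant $z\in\mathcal D_0$ this follows from the definition of a solution and (F1). It extends to sums of such elements times $C^1$ functions of $t$. These sums are dense in $\mathcal S$, as one sees by first applying $(1+\varepsilon A)^{-1}$.

Choose $z\in\mathcal S(-1,T+1)$ with $Lz=0$ and $z(t)=z_1\in\mathcal D_0$. Apply Lemma 3 to $w1_{(0,t)}$ and to $z$ times a time cutoff equal to $1$ on $[0,T]$. This gives
$$|\langle a(t)u(t),z_1\rangle|\le C\big(\|u_0\|+\|w\|_{Y^0}+\|f\|_{L^2(Q_t)}+\|u\|_{L^2(Q_t)}\big)\|z_1\|.$$
Density of $\mathcal D_0$ and Gronwall's lemma yield the estimate, and hence uniqueness.

*Step 3: existence.* If $u_0\in\mathcal D_0$, $f\in C_c^\infty(0,T;L^2)$ and $w\in C_c^\infty(0,T;H^1)$, take $u=w+z$ with $Lz=f-Lw$ and $z(0)=u_0$. Such data are dense, and the estimate allows passage to the limit. ∎

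## 4. The basic estimate

The three vector fields
$$V_i=(I-\nu\nu^T)e_i,\qquad i=1,2,3,$$
are tangent to $\Gamma$. They form a basis at every point of $G$, because $|\nu|<1$ there.

The flow of $V=V_i$ preserves $G$. Let $P_s,P'_s$ be the associated groups from (F5). Their generators are the Lie derivatives
$$Z=V\cdot\nabla+c,\qquad Z'=V\cdot\nabla+c',$$
where the matrices $c,c'\in C^m_b$ are linear in $DV$. We write $Z_i$ when the index matters, and set $Z_0=\partial_t$.

The maps $P_s$ are bounded on $\mathcal D$ and preserve compact supports, so they preserve $\mathcal D_0$. Differentiating at $s=0$ gives
$$Z(H^2\cap\mathcal D_0)\subset\mathcal D_0. \tag{9}$$
Also, $a_Z:=Z'a-aZ$ is multiplication by the bounded matrix $V\cdot\nabla a+c'a-ac$, and $LZ=Z'L-a_Z\partial_t$.

**Lemma 5** (tangential derivatives). *Let $u\in C^1([0,T];L^2)$ solve (7) with data in $H^1(Q)\times Y^1\times H^1(G)$. For $Z\in\{Z_1,Z_2,Z_3\}$, the function $Zu$ belongs to $X^0$ and solves (7) with data*
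$$(Z'f-a_Z\partial_tu,\ Zw,\ Zu_0).$$

*Proof.* By (F5), $(P_su-u)/s$ solves (7) with data
$$\Big(\frac{P_s'f-f}s-\frac{P'_sa-aP_s}s\,\partial_tu,\ \ \frac{P_sw-w}s,\ \ \frac{P_su_0-u_0}s\Big).$$
The operators $(P_s'a-aP_s)/s$ are uniformly bounded on $L^2(Q)$, since $a$ is Lipschitz. They converge to $a_Z$ on $H^1(Q)$, and hence strongly on $L^2(Q)$. So the data converge in $L^2(Q)\times Y^0\times L^2(G)$. Apply Proposition 4. ∎

The next lemma needs no boundary condition.

**Lemma 6** (normal derivative). *Suppose that $u,Z_0u,\dots,Z_3u\in X^0$, $Lu\in H^1(Q)$ and $u(0)\in H^1(G)$. Then $u\in X^1$, and*
$$\|\nabla u(t)\|\le C\Big(\|u(t)\|+\sum_{i=0}^3\|Z_iu(t)\|+|u(0)|_1+\|u\|_{H^1(Q_t)}+\|Lu\|_{H^1(Q_t)}\Big).$$

*Proof.* Put $D_j(E,H)=(E_j,H_j)$. Then $\operatorname{Div}=\sum_{j=1}^3D_j\partial_j$ satisfies $\operatorname{Div}A=0$.

For a $6\times3$ matrix $N$ with columns $N_j$, consider the linear map
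$$N\mapsto\Big(N(I-\nu\nu^T),\ \sum_jA_jN_j,\ \sum_jD_jaN_j\Big).$$
It is injective. Indeed, if the first component vanishes, then $N=\xi\nu^T$ with $\xi=N\nu$. If the second also vanishes, then $\xi=(\lambda_1\nu,\lambda_2\nu)$ for some $\lambda\in\mathbb R^2$. The scalar product of the third with $\lambda$ is then $\xi\cdot a\xi$, which vanishes only for $\xi=0$.

By compactness, this map has a left inverse that is bounded and uniformly continuous in $(\nu,a)$. Thus $\nabla u$ is a linear function of the $V_i\cdot\nabla u$, of $Au=Lu-a\partial_tu$, and of
$$q=\sum_jD_ja\,\partial_ju.$$
In particular, pointwise,
$$|\nabla u|\le C\Big(|u|+\sum_{i=0}^3|Z_iu|+|Lu|+|q|\Big). \tag{10}$$
This is legitimate because the $V_i$ span in the interior, so that $u\in C([0,T];H^1(G'))$ for every $G'\Subset G$.

Taking the divergence of $Lu$ gives, in distributions,
$$\partial_tq=\operatorname{Div}Lu+\sum_jD_j\big(a_t\,\partial_ju-(\partial_ja)\,\partial_tu\big). \tag{11}$$
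Insert (10) into (11) and apply Gronwall's lemma to $\|q(t)\|_{L^2(G')}$. The resulting bound is independent of $G'$, so $q,\nabla u\in L^\infty(0,T;L^2(G))$. Now (11) gives $q\in X^0$, and the left inverse gives $\nabla u\in X^0$.

Finally, use (10), estimating $q(t)$ and $Lu(t)$ by their initial values and the integrals of their time derivatives. ∎

**Proposition 7** (basic estimate). *Let $0\le k\le m$, $u\in X^k$, $w\in Y^k$ and $Bu=Bw$. Suppose $L\partial^\alpha u\in L^2(Q)$ for all $|\alpha|\le k$. Then*
$$|u(t)|_k^2\le C\Big(|u(0)|_k^2+\|w\|_{Y^k}^2+\sum_{|\alpha|\le k}\|L\partial^\alpha u\|_{L^2(Q_t)}^2\Big). \tag{12}$$

*Proof.* The case $k=0$ is Proposition 4. Assume the result for some $k<m$, and let $u$ satisfy the hypotheses for $k+1$. Let $\Sigma(t)$ be the bracket in (12) for $k+1$, plus $\int_0^t|u|_{k+1}^2$.

For $|\alpha|\le k$, the identity $\partial_iL=L\partial_i+(\partial_ia)\partial_t$ gives
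$$\|L\partial^\alpha u\|_{H^1(Q_t)}^2\le C\Sigma(t).$$
In particular, Lemma 5 applies and gives $BZ_iu=BZ_iw$ for $i\ge1$. For $i=0$ this equality follows from the definition.

Each $\partial^\alpha Z_iu$ is a combination of the $\partial_j\partial^\alpha u$ with *scalar* coefficients, plus derivatives of $u$ of order $\le k$ with matrix coefficients. All coefficients are in $C_b^1$, and the commutator of $L$ with such a scalar is bounded. Hence $\|L\partial^\alpha Z_iu\|_{L^2(Q_t)}^2\le C\Sigma(t)$. The induction hypothesis yields
$$|u(t)|_k^2+\sum_{i=0}^3|Z_iu(t)|_k^2\le C\Sigma(t).$$
Apply Lemma 6 to $\partial^\alpha u$ for $|\alpha|=k$, noting that $[Z_i,\partial^\alpha]$ has order at most $k$. This gives $|u(t)|_{k+1}^2\le C\Sigma(t)$. Gronwall's lemma finishes the proof. ∎

## 5. Linear regularity

Now let $a=\chi(v)$, where $v\in H^m(Q)\subset X^{m-1}$ and $|v(t)|_m\le R$ almost everywhere. Then $a\in W^{1,\infty}(Q)$. The matrices $\partial_ia$ and $a_Z$ are $(m-1)$-regular functions of $(v,\partial v)$, so (3) applies to them.

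For $\alpha\ne0$, the commutator $[\partial^\alpha,a]h$ is a sum of terms $\partial^\beta((\partial_ia)\partial^\gamma h)$ with $|\beta|+|\gamma|=|\alpha|-1$. Therefore
$$|[\partial^\alpha,a]h|_j\le C(R)|h|_{j+|\alpha|-1}\qquad(j+|\alpha|\le m). \tag{13}$$
Since $L\partial^\alpha u=\partial^\alpha Lu-[\partial^\alpha,a]\partial_tu$, Proposition 7 and Gronwall's lemma give
$$|u(t)|_k^2\le C_0e^{C_1t}\big(|u(0)|_k^2+\|w\|_{Y^k}^2+\|Lu\|_{H^k(Q_t)}^2\big) \tag{14}$$
whenever $k\le m$, $u\in X^k$, $Lu\in H^k(Q)$, $w\in Y^k$ and $Bu=Bw$. The constant $C_0$ depends on $v$ only through $\|v\|_{W^{1,\infty}}$, while $C_1$ depends on $R$.

Write $h\equiv_k0$ if $\partial_t^jh(0)=0$ for all $j<k$. We need two observations.

**(i)** If $k\le m-1$, $h\in H^k(Q)$ and $h\equiv_k0$, then $a_th\equiv_k0$ and $a_Zh\equiv_k0$. To see this, let $t\to0$ in (3) at order $k-1$.

**(ii)** If $k\le m$, $h\in X^k$, $h(0)=0$ and $Lh\equiv_k0$, then $h\equiv_{k+1}0$. This follows by successively differentiating $\partial_th=a^{-1}(Lh-Ah)$.

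For data $(f,w,u_0)\in H^k(Q)\times Y^k\times H^k(G)$, a *formal solution of order $k$* is a function $p\in X^k$ with
$$p(0)=u_0,\qquad Lp-f\equiv_k0,\qquad B(p-w)\equiv_k0.$$
This is a convenient way to express compatibility.

**Proposition 8.** *Let $0\le k\le m$. If the data have a formal solution of order $k$, then the solution of (7) belongs to $X^k$.*

*Proof.* The case $k=0$ is Proposition 4. Assume the result for some $k<m$, and let $p$ be a formal solution of order $k+1$.

*Time derivative.* We first find $y\in X^k$ with
$$Ly=f_t-a_ty,\qquad By=Bw_t,\qquad y(0)=p_t(0).$$
Let $\mathcal A=\{y\in X^k:y-p_t\equiv_{k+1}0\}$, a closed affine subspace. For $\hat y\in\mathcal A$, observation (i) gives
$$Lp_t-(f_t-a_t\hat y)=\partial_t(Lp-f)+a_t(\hat y-p_t)\equiv_k0.$$
So $p_t$ is a formal solution of order $k$ for the data $(f_t-a_t\hat y,w_t,p_t(0))$. By induction and (ii), the corresponding solution $y$ lies in $\mathcal A$. By (14) and (3), differences satisfy
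$$|(y_1-y_2)(t)|_k^2\le C\int_0^t|\hat y_1-\hat y_2|_k^2.$$
Thus a power of the map $\hat y\mapsto y$ is a contraction, and the map has a fixed point $y$.

Set $u=u_0+\int_0^ty$. Then $Lu-f\in C([0,T];H^{-1})$ has zero time derivative and vanishes at $0$. Hence $Lu=f$, and so $u\in C([0,T];\mathcal D)$. Likewise, $B(u-w)$ has zero time derivative and vanishes at $0$. Therefore $u$ is the solution of (7), and $u,\partial_tu\in X^k$.

*Tangential derivatives.* By Lemma 5, $Zu$ solves (7) with data $(Z'f-a_Zy,Zw,Zu_0)$. These lie in $H^k(Q)\times Y^k\times H^k(G)$. We have
$$LZp-(Z'f-a_Zy)=Z'(Lp-f)+a_Z(y-p_t)\equiv_k0.$$
Also $\partial_t^j(p-w)(0)\in H^2\cap\mathcal D_0$ for $j<k$, so (9) gives $BZ(p-w)\equiv_k0$. Thus $Zp$ is a formal solution of order $k$, and $Zu\in X^k$ by induction.

*Normal derivatives.* Let $\partial^\alpha$ be a spatial derivative of order $k$. We now know that $\partial^\alpha u$ and all $Z_i\partial^\alpha u$ lie in $X^0$. Moreover $\partial^\alpha u_0\in H^1$, and by (13),
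$$L\partial^\alpha u=\partial^\alpha f-[\partial^\alpha,a]y\in H^1(Q).$$
Lemma 6 gives $\partial^\alpha u\in X^1$. Together with $\partial_tu\in X^k$, this shows $u\in X^{k+1}$. ∎

## 6. Proof of the theorem

### Local existence

Let $r$ bound the norms of $(f,w,u_0)$ in $H^m\times Y^m\times H^m$ on the time interval $(0,1)$. Take $v_*$ from Lemma 2. For $R\ge1+\|v_*\|_{X^m}$ and $0<T\le R^{-2}$, put
$$\mathcal B=\{v\in H^m(Q):\ |v(t)|_m\le R\text{ a.e.},\ \ v-v_*\equiv_m0\}.$$
This set is nonempty, convex, closed and bounded in $H^m(Q)$. It is therefore weakly compact, and so it is complete in the $L^2(Q)$ metric.

For $v\in\mathcal B$ we have $|(v-v_*)(t)|_2\le2Rt$ and $|(v-v_*)(t)|_3\le2R$. The first inequality of (F2) gives $\|v-v_*\|_{W^{1,\infty}(Q)}\le CR\sqrt T\le C$. Thus $\|v\|_{W^{1,\infty}(Q)}\le C(r)$, **independently of $R$**.

Define $\mathcal Tv=u$ by
$$\chi(v)\partial_tu+Au=f-\sigma(v)v,\qquad Bu=Bw,\qquad u(0)=u_0.$$
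Lemma 1, applied to $\sigma(v)v$ and its first derivatives, gives $|\sigma(v)v|_m\le C(R)$. Since $v-v_*\equiv_m0$ and the data are compatible, $v_*$ is a formal solution of order $m$. Proposition 8 and (ii) give $u\in X^m$ and $u-v_*\equiv_{m+1}0$. By (14),
$$\|u\|_{X^m}^2\le C_2(r)\,e^{C(R)T}\big(1+C(R)T\big).$$
Fix $R=R(r)$ with $R^2\ge2C_2(r)$. For small $T$, the map $\mathcal T$ then preserves $\mathcal B$.

If $u=\mathcal Tv$ and $\tilde u=\mathcal T\tilde v$, then $u-\tilde u$ has zero initial and boundary data, and
$$(\chi(v)\partial_t+A)(u-\tilde u)=(\chi(\tilde v)-\chi(v))\partial_t\tilde u+\sigma(\tilde v)\tilde v-\sigma(v)v.$$
The right side is pointwise at most $C(R)|v-\tilde v|$. Proposition 4 gives
$$\|u-\tilde u\|_{L^2(Q)}^2\le C(R)\,T\,\|v-\tilde v\|_{L^2(Q)}^2.$$
So $\mathcal T$ is a contraction for some $T=T(r)>0$. Its fixed point lies in $X^m$ and solves (1).

### The difference estimate and uniqueness

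Let $u^1,u^2$ be solutions bounded by $R$ in $X^m$. Then
$$(\chi(u^1)\partial_t+A)(u^1-u^2)=f^1-f^2+\big[(\chi(u^2)-\chi(u^1))\partial_tu^2+\sigma(u^2)u^2-\sigma(u^1)u^1\big].$$
By (4), the bracket has $|\cdot|_{m-1}$ norm at most $C(R)|u^1-u^2|_{m-1}$. Estimates (14) and (6) with $k=m-1$, followed by Gronwall's lemma, prove (2) for these solutions. In particular, solutions are unique.

A solution supplies compatible data at every time at which it is defined. Two solutions that meet at a common endpoint join to a solution, because the equation determines their time derivatives up to order $m$ there. Hence there is a unique maximal solution, on an open interval $(T_-,T_+)$. Since the local existence time depends only on $r$,
$$T_+<\infty\quad\Longrightarrow\quad\sup_{0\le t<T_+}|u(t)|_m=\infty. \tag{15}$$

### Blow-up

Let $u$ be a solution, $L=\chi(u)\partial_t+A$ and $U=(u,\partial u)$. For $|\alpha|\le m$,
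$$L\partial^\alpha u=\partial^\alpha f-\partial^\alpha(\sigma(u)u)-[\partial^\alpha,\chi(u)]\partial_tu.$$
By the chain rule, this is a finite sum
$$L\partial^\alpha u=\partial^\alpha f+\sum\theta(u)\,\partial^{\beta_1}U\cdots\partial^{\beta_l}U,\qquad l\ge1,\quad\textstyle\sum_i|\beta_i|\le m-1, \tag{16}$$
where the functions $\theta$ are bounded and continuous.

Suppose $T_+<\infty$ and that $u,\nabla u$ are bounded on $Q_{T_+}$. The equation shows that $\partial_tu$ is bounded too. So $U$ is bounded, and the constant in (12) is uniform for $t<T_+$. Combining (12), (16) and (F2) gives
$$|u(t)|_m^2\le C+C\int_0^t|u|_m^2\qquad(T_+/2\le t<T_+).$$
Gronwall's lemma contradicts (15). This proves (b).

Let $3\le k\le m$. By uniqueness, the maximal $H^k$ solution extends the maximal $H^m$ solution. On compact subintervals of its lifespan it has bounded gradient, and its range lies in a compact subset of $\mathcal U$. By (b), the two lifespans agree. This completes (a).

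### Continuous dependence

Fix $T<T_+$. Let compatible data $(f^n,g^n,u_0^n)$ converge to $(f,g,u_0)$ in the norm of (c). Let $u^n$ be their maximal solutions, let $w^n$ be the lifts of $g^n$, and put $L^n=\chi(u^n)\partial_t+A$.

By (6), $|(u^n-u)(0)|_m\to0$. For large $n$, let $T_n$ be the supremum of those $t\le T$ for which $u^n$ exists and $|u^n-u|_m\le1$ on $[0,t]$. By (15), $u^n$ exists beyond $T_n$. On $[0,T_n]$ all our constants are uniform in $n$, and (2) gives
$$\|u^n-u\|_{L^\infty(Q_{T_n})}\to0. \tag{17}$$

Subtract the identities (16) for $u^n$ and $u$. The differences of the products are controlled by (5). The remaining terms have the form $(\theta(u^n)-\theta(u))\prod_i\partial^{\beta_i}U$. They tend to zero in $L^2(Q_{T_n})$ by (17) and dominated convergence. Hence, for $t\le T_n$ and $|\alpha|\le m$,
$$\|L^n\partial^\alpha u^n-L\partial^\alpha u\|_{L^2(Q_t)}^2\le o(1)+C\int_0^t|u^n-u|_m^2, \tag{18}$$
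where $o(1)\to0$ as $n\to\infty$, uniformly in $t$.

Now mollify $u$ in time as in (F3). This is possible because $u$ exists beyond $T$. We have $BJ_\varepsilon u=BJ_\varepsilon w$ and $\partial_tJ_\varepsilon u\in X^m$. Since $J_\varepsilon$ commutes with $A$ and $\partial^\alpha$, (F3) shows that
$$\omega_\varepsilon:=\|u-J_\varepsilon u\|_{X^m}^2+\|w-J_\varepsilon w\|_{Y^m}^2+\sum_{|\alpha|\le m}\|L\partial^\alpha(u-J_\varepsilon u)\|_{L^2(Q)}^2\longrightarrow0\quad(\varepsilon\to0).$$

Apply Proposition 7, with the operator $L^n$, to $u^n-J_\varepsilon u$. Its source terms are
$$L^n\partial^\alpha(u^n-J_\varepsilon u)=(L^n\partial^\alpha u^n-L\partial^\alpha u)+L\partial^\alpha(u-J_\varepsilon u)+(\chi(u)-\chi(u^n))\,\partial_t\partial^\alpha J_\varepsilon u.$$
The first term is bounded by (18), and the second is controlled by $\omega_\varepsilon$. For fixed $\varepsilon$, the third tends to zero in $L^2(Q_{T_n})$ by (17). Therefore
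$$|(u^n-u)(t)|_m^2\le C\omega_\varepsilon+o(1)+C\int_0^t|u^n-u|_m^2\qquad(t\le T_n),$$
where $C$ is independent of $n$ and $\varepsilon$, and $o(1)\to0$ for each fixed $\varepsilon$. Apply Gronwall's lemma, let $n\to\infty$, and then let $\varepsilon\to0$. We obtain
$$\sup_{[0,T_n]}|u^n-u|_m\to0.$$
By the definition of $T_n$, this forces $T_n=T$ for large $n$. Thus $u^n$ exists beyond $T$, and $u^n\to u$ in $X^m$.

The sequence was arbitrary. So for all compatible data in some ball around $(f,g,u_0)$, the solutions exist beyond $T$ and are bounded by $\|u\|_{X^m}+1$ in $X^m$. Hence (2) holds on this ball. The argument just given applies at each of its points and proves continuity there. This proves (c) and completes the proof of the theorem. ∎
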